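\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Uniform-in-time propagation of chaos for CBO]{Uniform-in-time propagation of chaos for Consensus-Based Optimization: a logarithmic threshold and a consensus criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Consensus-Based Optimization with drift $\lambda$, noise intensity $\sigma$, and a weight whose supremum and infimum have ratio $\Lambda$. The known uniform-in-time propagation of chaos estimates require $\lambda/\sigma^2\gtrsim\Lambda$. We show that $\lambda/\sigma^2\gtrsim1+\log\Lambda$ suffices, and obtain the optimal rate $N^{-1/2}$ in $L^p$, with the supremum in time inside the expectation, from $p$ initial moments. The logarithm cannot be improved: for scalar noise in dimension at least two, we construct rotating solutions of the mean-field equation whenever $1<2\lambda/\sigma^2\le c_0\log\Lambda$. For scalar noise, $\Lambda<\infty$ and arbitrary $\lambda,\sigma$, we prove that chaos propagates uniformly in time if and only if the mean-field solution reaches consensus. Finally, for an objective with a nondegenerate minimizer, we prove consensus near the minimizer at all large inverse temperatures, under a condition on $\lambda/\sigma^2$ that does not involve the temperature. Uniform-in-time propagation of chaos and global optimization therefore hold for the same parameters, also for the classical Gibbs weight with an unbounded objective.
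\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical survey}
Consensus-Based Optimization (CBO) was introduced in \cite{PTTM} as a derivative-free method for minimizing a function $f$. Particles drift toward their average weighted by $e^{-\alpha f}$, and they are perturbed by a noise that vanishes at this average. For the mean-field equation, consensus near the minimizer was proved in \cite{CCTT} for well-prepared data. For general data, Fornasier, Klock and Riedl \cite{FKR} showed that the solution comes close to the minimizer at some finite time, under a condition on the drift and the noise that is independent of $\alpha$. As stressed in \cite{FHKM}, this does not describe the solution as $t\to\infty$.

Propagation of chaos at the Monte Carlo rate on bounded time intervals is proved in \cite{GHV}. Estimates on $[0,\infty)$ were first obtained for a rescaled dynamics \cite{HK} and, in a weak sense, for a dynamics with a cutoff \cite{BEZ}; a kinetic version is treated in \cite{HHK}. Two results are closest to ours. Gerber, Hoffmann, Kim and Vaes \cite[Theorem 2.1]{GHKV} proved a uniform-in-time $L^2$ estimate for bounded Lipschitz objectives and initial laws with all moments. For anisotropic noise their condition is $2\lambda>9(1+\sqrt\Lambda)^2\sigma^2$, where $\Lambda=e^{\alpha(\sup f-\inf f)}$. Choi, Lee and Song \cite{CLS} treated unbounded objectives through the regularized weight $e^{-\alpha f}+h$. Their Theorem 1.2 bounds the $p$-th power of the coupling error by $CN^{-\min\{p,q-2\}/2}$. It assumes $pq$ moments with $q>2$, and a lower bound on $\lambda$ that exceeds $2(p-1)(1+\Lambda_\alpha)\sigma^2$, where $\Lambda_\alpha=1+e^{-\alpha\inf f}/h$.

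In both results, $\lambda/\sigma^2$ must exceed the ratio of the weights, which is exponentially large in $\alpha$ in the regime used for optimization. Whether the requirements of optimization and of uniform-in-time stability can be met together is left open in \cite[Section 4.3]{CLS}. One would hope that the condition $2\lambda>\sigma^2$, which is the right one for constant weights, is always enough. We show that it is not, and we determine what replaces it.

\subsection{The model}
For $\lambda,\sigma>0$ we consider
\begin{equation}\label{eq:ps}
dX^i_t=-\lambda(X^i_t-m[\mu^N_t])\,dt+\sigma S(X^i_t-m[\mu^N_t])\,dW^i_t,\qquad
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad m[\rho]=\frac{\int x\psi\,d\rho}{\int\psi\,d\rho}.
\end{equation}
The $W^i$ are independent Brownian motions in $\R^n$, and the $X^i_0\in\R^d$ are i.i.d.\ with law $\rho_0$ and independent of them. The mean-field equation is
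\begin{equation}\label{eq:mf}
d\bar X_t=-\lambda(\bar X_t-m[\rho_t])\,dt+\sigma S(\bar X_t-m[\rho_t])\,dW_t,\qquad \rho_t=\operatorname{Law}(\bar X_t).
\end{equation}
We write $\bar X^i$ for its solution with initial value $X^i_0$ and noise $W^i$, and $\bar\mu^N_t$ for the empirical measure of these i.i.d.\ copies. The following assumption is in force throughout.

\begin{assumption}\label{as:1}
The weight $\psi:\R^d\to(0,\infty)$ is bounded and $L$-Lipschitz. The map $S:\R^d\to\R^{d\times n}$ satisfies $S(0)=0$ and $|S(x)-S(y)|\le|x-y|$ in the Frobenius norm.
\end{assumption}

The \emph{scalar noise} $S(x)=x$, $n=1$, is that of \cite{CLS}. The anisotropic noise $\operatorname{diag}(x)$ of \cite{CJLZ} is also covered, and so is the isotropic noise $|x|I_d$ once $\sigma^2$ is replaced by $d\sigma^2$. We set
\[
\Lambda:=\sup\psi/\inf\psi\in[1,\infty].
\]
For $\psi=e^{-\alpha f}+h$ with $h>0$ we have $\Lambda\le\Lambda_\alpha$. For $h=0$ and unbounded $f$ we have $\Lambda=\infty$.

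We say that the mean-field solution \emph{reaches consensus} if it is global and $\W_2(\rho_t,\delta_{x_\infty})\to0$ as $t\to\infty$ for some $x_\infty\in\R^d$. As in \cite{CLS}, the qualitative form of uniform-in-time propagation of chaos is
\begin{equation}\label{eq:U}
\lim_{N\to\infty}\sup_{t\ge0}\PP\big(\W_2(\mu^N_t,\rho_t)>\varepsilon\big)=0\qquad\text{for every }\varepsilon>0.
\end{equation}

\subsection{Main results}
For $\Lambda<\infty$ put $K_2=(\Lambda+1)/(2\sqrt\Lambda)$ and $K_r=1+\Lambda^{1/r}$ for $r>2$. Define
\begin{equation}\label{eq:Theta}
\Theta(\Lambda):=\inf_{r\ge2}(r-1)K_r^2\le\min\Big\{\frac{(\Lambda+1)^2}{4\Lambda},\ 10+13\log\Lambda\Big\}.
\end{equation}
The two bounds come from $r=2$ and $r=2+\frac43\log\Lambda$.

\begin{theorem}[Uniform-in-time propagation of chaos]\label{thm:A}
Let $\Lambda<\infty$, $p\ge2$, $\rho_0\in\cP_p(\R^d)$, and
\[
2\lambda>\sigma^2\max\{p-1,\Theta(\Lambda)\}.
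\]
Then the mean-field solution reaches consensus, and there are $C,N_0$ such that
\begin{equation}\label{eq:A}
\E\sup_{t\ge0}|X^i_t-\bar X^i_t|^p\le CN^{-p/2}\qquad\text{for }N\ge N_0.
\end{equation}
The constants depend only on $p,\lambda,\sigma,\Lambda,L/\inf\psi$ and the centered $p$-th moment of $\rho_0$. One can take $N_0=1$ if $2\lambda>(r-1)K_r^2\sigma^2$ for some $r\ge p$, and in particular if $p=2$.
\end{theorem}

\begin{remark}
By \eqref{eq:A},
\[
\sup_{t\ge0}\E\W_p^p(\mu^N_t,\rho_t)\le CN^{-p/2}+2^{p-1}\sup_{t\ge0}\E\W_p^p(\bar\mu^N_t,\rho_t).
\]
The last term is an i.i.d.\ sampling error, estimated in \cite{FG}. The hypotheses of \cite[Theorem 1.2]{CLS} and of \cite[Theorem 2.1]{GHKV} imply those of Theorem \ref{thm:A} with $N_0=1$. For classical CBO with a bounded objective, the required ratio $\lambda/\sigma^2$ is now linear in $\alpha$ instead of exponential.

The rate is optimal. For constant $\psi$, the empirical mean is a martingale converging to the common limit of the particles, so the left side of \eqref{eq:A} is at least $(\operatorname{Var}(\rho_0)/N)^{p/2}$. The condition $2\lambda>(p-1)\sigma^2$ is necessary for consensus in $\W_p$ under scalar noise. Indeed, two solutions of \eqref{eq:mf} with the same noise and the same law differ by $e^{-(\lambda+\sigma^2/2)t+\sigma W_t}$ times their initial difference.
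\end{remark}

The next theorem has no threshold involving $\Lambda$.

\begin{theorem}[Consensus criterion]\label{thm:B}
\begin{enumerate}
\item[(i)] Let $p\ge2$, $\rho_0\in\cP_p(\R^d)$ and $2\lambda>(p-1)\sigma^2$; the case $\Lambda=\infty$ is allowed. Suppose that the mean-field solution reaches consensus at $x_\infty$. Then there are events $\Omega_N$ and a constant $C$ such that, for all $N$,
\begin{equation}\label{eq:B}
\PP(\Omega_N^c)+\E\Big[\one_{\Omega_N}\sup_{t\ge0}|X^i_t-\bar X^i_t|^p\Big]\le CN^{-p/2}.
\end{equation}
Almost surely on $\Omega_N$, all particles converge to a common point $X^N_\infty$, and $\E[\one_{\Omega_N}|X^N_\infty-x_\infty|^p]\le CN^{-p/2}$. Moreover, \eqref{eq:U} holds.
\item[(ii)] Let the noise be scalar, $\Lambda<\infty$ and $\rho_0\in\cP_2(\R^d)$, and let $\lambda,\sigma>0$ be arbitrary. Then \eqref{eq:U} holds if and only if the mean-field solution reaches consensus. If it does not, there is $\varepsilon>0$ such that
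\begin{equation}\label{eq:fail}
\limsup_{t\to\infty}\PP\big(\W_2(\mu^N_t,\rho_t)>\varepsilon\big)=1\qquad\text{for every }N.
\end{equation}
This is the case whenever $2\lambda\le\sigma^2$ and $\rho_0$ is not a Dirac mass.
\end{enumerate}
\end{theorem}

Consensus can also fail when the drift is much stronger than the noise.

\begin{theorem}[Rotating waves]\label{thm:C}
There is an absolute constant $c_0>0$ with the following property. Let the noise be scalar, $d\ge2$, $1<\Lambda<\infty$ and
\[
\sigma^2<2\lambda\le c_0\sigma^2\log\Lambda.
\]
Then there are a smooth radial weight with ratio $\Lambda$ and a non-Dirac law $\rho_0\in\cP_2(\R^d)$ such that $\rho_t$ is the image of $\rho_0$ under a rotation with constant angular speed. In particular, \eqref{eq:fail} holds. For any $\alpha>0$, the weight can be taken of the form $e^{-\alpha f}+h$ with $\Lambda_\alpha=\Lambda$. Here $f>0$ is smooth, is quadratic outside a compact set, and has a unique, nondegenerate minimizer.
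\end{theorem}

Thus, for scalar noise and $d\ge2$, the critical value of $2\lambda/\sigma^2$ above which \eqref{eq:U} holds for all weights of ratio $\Lambda$ and all $\rho_0\in\cP_2$ lies between $\max\{1,c_0\log\Lambda\}$ and $\Theta(\Lambda)$. It is of order $1+\log\Lambda$, and it tends to $1$ as $\Lambda\to1$.

In optimization, $f$ and $\rho_0$ are given first and $\alpha$ is chosen afterwards. In that order the threshold disappears.

\begin{assumption}\label{as:2}
The function $e^{-\alpha f}$ is Lipschitz for all large $\alpha$. There is $x^*$ with $\inf_{|x-x^*|\ge r}f(x)>f(x^*)$ for every $r>0$. The function $f$ is $C^2$ near $x^*$, and $Q=\nabla^2f(x^*)$ is positive definite.
\end{assumption}

Let $\chi$ be the smallest number $\ge1$ such that $\operatorname{tr}(S(u)^\top QS(u))\le\chi\,u^\top Qu$ for all $u$. For scalar noise $\chi=1$. In general, $\chi$ is at most the condition number of $Q$.

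\begin{theorem}[Global optimization and uniform-in-time chaos]\label{thm:D}
Let Assumption \ref{as:2} hold. Let $2\lambda>\chi\sigma^2$, $\rho_0\in\cP_2(\R^d)$ and $x^*\in\operatorname{supp}\rho_0$. For all $\delta,\kappa>0$ there is $\alpha_0$ such that, for
\[
\psi=e^{-\alpha f}+h,\qquad\alpha\ge\alpha_0,\qquad0\le h\le e^{-\alpha(f(x^*)+\kappa)},
\]
the mean-field solution reaches consensus at a point $x_\infty$ with $|x_\infty-x^*|\le\delta/2$. Consequently, \eqref{eq:U} holds and \eqref{eq:B} holds with $p=2$. With probability at least $1-C/N$, all particles converge to a common point within distance $\delta$ of $x^*$.
\end{theorem}

For scalar noise, \cite[Theorem 1.5]{CLS} proves convergence of the particles with high probability. It assumes $\lambda>\sigma^2$, $h>0$, full support and more than two moments, and it gives no rate in $N$. Theorem \ref{thm:D} covers the whole range $2\lambda>\sigma^2$ allowed by Theorem \ref{thm:B}(ii). With $h=0$, it gives infinite-time convergence of the original CBO dynamics without well-prepared data.

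\begin{remark}
We do not determine the best constant in front of $\log\Lambda$. The negative results are proved only for scalar noise, and Theorem \ref{thm:C} needs $d\ge2$. Below the threshold of Theorem \ref{thm:A}, we do not bound the moments of the error on the exceptional event $\Omega_N^c$. The constants in Theorems \ref{thm:B} and \ref{thm:D} depend on the weight and on the mean-field solution.
\end{remark}

We use the synchronous coupling \cite{Szn}. From \cite{GHKV} we take the idea of treating the weighted mean as a perturbation of the ordinary mean, with an error that is integrable in time. The factor $\Lambda^{1/r}$ already occurs in the moment estimates of \cite{GHKV,CLS}, and a conditional stopped estimate appears in \cite[Section 3.5]{CLS}. Two further ingredients give Theorem \ref{thm:A}. We measure the coupling error in an $\ell^r$ norm over the particles with $r\approx\log\Lambda$, independently of $p$. We also replace the concentration inequalities for the empirical variance by a one-sided sampling estimate, Lemma \ref{lem:samp}. Periodic solutions are a known phenomenon for other McKean--Vlasov equations \cite{Sch}. The proof of Theorem \ref{thm:D} builds on the evolution of the Gibbs mass studied in \cite{CCTT}, the quantitative Laplace principle of \cite{FKR}, and the convex modification of $f$ from \cite[Section 4.4]{CLS}.

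\subsection{Organization of the paper}
Section \ref{sec:mf} contains the decay estimates for the mean-field equation. Theorems \ref{thm:A} and \ref{thm:B}(i) are proved in Section \ref{sec:poc}. Section \ref{sec:fail} proves Theorems \ref{thm:B}(ii) and \ref{thm:C}, and Section \ref{sec:opt} proves Theorem \ref{thm:D}.

Below, $C,\beta,\gamma$ are positive constants independent of $t$ and $N$. The symbol $\cM$ denotes a continuous local martingale that may change from line to line. Expectations of It\^o formulas are taken after localization.

\section{Well-posedness and large-time analysis of the mean-field system}\label{sec:mf}

\subsection{Well-posedness and preliminary estimates}\label{ssec:wp}
The coefficients of \eqref{eq:ps} are locally Lipschitz. They grow linearly because $m[\mu^N]$ lies in the convex hull of the particles. So \eqref{eq:ps} has a unique global strong solution, which is exchangeable.

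The map $\rho\mapsto m[\rho]$ is $\W_2$-Lipschitz on each set $\{\int|x|^2d\rho\le R,\ \int\psi\,d\rho\ge1/R\}$. A contraction argument on the path $t\mapsto m[\rho_t]$ therefore gives a unique maximal solution of \eqref{eq:mf} for $\rho_0\in\cP_2$. If $m[\rho_t]$ is bounded on a finite interval $[0,T)$, then $\bar X_t$ converges in $L^2$ as $t\uparrow T$ and the solution continues. For $\Lambda<\infty$ we have $|m[\rho_t]|^2\le\Lambda\E|\bar X_t|^2$, so the solution is global by Gr\"onwall's lemma.

We write
\[
m_t=m[\rho_t],\quad M_t=\E\bar X_t,\quad B_t=m_t-M_t,\quad V_t=\E|\bar X_t-M_t|^2,\quad z_t=\E\psi(\bar X_t).
\]
Then
\begin{equation}\label{eq:V}
M_t'=\lambda B_t,\qquad V_t'\le-(2\lambda-\sigma^2)V_t+\sigma^2|B_t|^2,
\end{equation}
with equality for scalar noise. Jensen's inequality and the identity $z_tB_t=\E[(\bar X_t-M_t)(\psi(\bar X_t)-\psi(M_t))]$ give
\begin{equation}\label{eq:Bbound}
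|B_t|^2\le\Lambda V_t\quad(\text{if }\Lambda<\infty),\qquad|B_t|\le LV_t/z_t.
\end{equation}
These two bounds hold for every law in $\cP_2$.

We shall repeatedly meet processes with $dU=-\lambda U\,dt+\sigma G\,dW$ and $|G|\le|U-q|$. For $r\ge2$, It\^o's formula gives
\begin{equation}\label{eq:ito}
d|U|^r\le\Big(-r\lambda|U|^r+\frac{r(r-1)}2\sigma^2|U|^{r-2}|U-q|^2\Big)dt+d\cM.
\end{equation}
If $2\lambda>(r-1)\sigma^2$, Young's inequality turns this into
\begin{equation}\label{eq:ito2}
d|U|^r\le(-\beta|U|^r+C|q|^r)\,dt+d\cM.
\end{equation}

\begin{lemma}\label{lem:K}
On any probability space, let $w>0$ satisfy $\E w=1$ and $\sup w\le\Lambda\inf w$, where $\Lambda<\infty$. Then $\|u-\E[wu]\|_{L^r}\le K_r\|u\|_{L^r}$ for all $r\ge2$ and all $\R^d$-valued $u\in L^r$.
\end{lemma}

\begin{proof}
Since $w\le\Lambda$, Jensen's inequality gives $|\E[wu]|^r\le\Lambda\E|u|^r$. This settles $r>2$. For $r=2$, let $a=\inf w$. From $\E[(w-a)(\Lambda a-w)]\ge0$ we get $\E w^2\le(1+\Lambda)a-\Lambda a^2\le K_2^2$. With $u_0=u-\E u$,
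\[
\E|u-\E[wu]|^2=\E|u_0|^2+|\E[(w-1)u_0]|^2\le\E w^2\,\E|u_0|^2\le K_2^2\,\E|u|^2.\qedhere
\]
\end{proof}

\subsection{Exponential decay}

\begin{lemma}\label{lem:decay}
Let $p\ge2$, $\rho_0\in\cP_p$ and $2\lambda>(p-1)\sigma^2$, and let the solution of \eqref{eq:mf} be global. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Lambda<\infty$ and $2\lambda>\Theta(\Lambda)\sigma^2$;
\item[(b)] $\inf_tz_t>0$ and $\liminf_{t\to\infty}V_t=0$.
\end{enumerate}
Then
\begin{equation}\label{eq:decay}
\|\bar X_t-m_t\|_{L^p}\le Ce^{-\gamma t},
\end{equation}
and $\bar X_t$ converges almost surely and in $L^p$ to a deterministic point $x_\infty$. Conversely, consensus implies \textup{(b)}.
\end{lemma}

\begin{proof}
The process $U=\bar X-M$ solves $dU=-\lambda U\,dt+\sigma S(U-B)\,dW$. We first show that $B_t$ decays exponentially.

In case (b), \eqref{eq:V} and \eqref{eq:Bbound} give $V'\le-(2\lambda-\sigma^2-CV)V$. Hence $V$ decays exponentially once it is small, and so does $B$.

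In case (a), choose $r\ge2$ with $2\lambda>(r-1)K_r^2\sigma^2$. The initial law need not have $r$ moments, so we subtract the solution of
\[
dU^0=-\lambda U^0dt+\sigma S(U^0)\,dW,\qquad U^0_0=U_0.
\]
It satisfies $\E|U^0_t|^2\le e^{-(2\lambda-\sigma^2)t}V_0$. The difference $D=U-U^0$ starts from zero and satisfies \eqref{eq:ito} with $q=B$. In particular, it has moments of all orders. With $w=\psi(\bar X_t)/z_t$ we have
\[
B=\E[wD]+\eta,\qquad|\eta|=|\E[wU^0]|\le\Lambda\|U^0\|_{L^2}.
\]
By H\"older's inequality, Lemma \ref{lem:K} and Young's inequality,
\[
\frac d{dt}\E|D|^r\le-r\lambda\E|D|^r+\frac{r(r-1)}2\sigma^2\|D\|_{L^r}^{r-2}\big(K_r\|D\|_{L^r}+|\eta|\big)^2\le-\beta\E|D|^r+C|\eta|^r.
\]
So $\|D_t\|_{L^r}$ decays exponentially, and so does $B_t$.

In both cases, \eqref{eq:ito2} for $U$ with exponent $p$ now gives \eqref{eq:decay}. The two integrals in \eqref{eq:mf} then converge almost surely and in $L^p$. The limit of $\bar X_t$ is deterministic because $V_t\to0$. Finally, under consensus $z_t$ is continuous, positive, and tends to $\psi(x_\infty)>0$, so (b) holds.
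\end{proof}

\section{Uniform-in-time propagation of chaos}\label{sec:poc}

For $u=(u^1,\dots,u^N)$ we write $\|u\|_r=(N^{-1}\sum_i|u^i|^r)^{1/r}$. For $q\in\R^d$, we write $u-q$ for $(u^i-q)_i$.

\subsection{A one-sided sampling estimate}
The following lemma lets us use the true second moment in the Cauchy--Schwarz inequality in place of the empirical one. The numbers $b^i$ may depend on the sample in any way.

\begin{lemma}\label{lem:samp}
Let $p\ge2$, and let $a^1,\dots,a^N$ be i.i.d.\ copies of a nonnegative $a\in L^p$. There is a random variable $R\ge0$ with $\|R\|_{L^p}\le C_pN^{-1/2}\|a\|_{L^p}$ such that
\[
\frac1N\sum_{i=1}^Na^ib^i\le\sqrt2\,\|a\|_{L^2}\|b\|_2+R\qquad\text{for all }b\in[0,1]^N.
\]
\end{lemma}

\begin{proof}
Let $F(s)=\PP(a>s)$ and $F_N(s)=N^{-1}\#\{i:a^i>s\}$, and set
\[
R=\int_0^\infty(F_N-2F)_+\,ds.
\]
Let $a^*$ and $b^*$ be the decreasing rearrangements on $(0,1)$ of $a$ and of $i\mapsto b^i$, extended by zero. Since $0\le b^*\le1$,
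\[
\frac1N\sum_{i:\,a^i>s}b^i\le\int_0^{F_N(s)}b^*(u)\,du\le\int_0^{2F(s)}b^*(u)\,du+(F_N(s)-2F(s))_+.
\]
Integrating in $s$ gives
\[
\frac1N\sum_ia^ib^i\le\int_0^2a^*(u/2)\,b^*(u)\,du+R\le\sqrt2\,\|a\|_{L^2}\|b\|_2+R.
\]

To bound $R$, note that $(F_N-2F)_+\le\min\{F_N,(F_N-F)^2/(4F)\}$. Therefore
\[
\E R\le\int_0^\infty\min\Big\{\frac{\|a\|_{L^2}^2}{s^2},\frac1{4N}\Big\}ds=\frac{\|a\|_{L^2}}{\sqrt N}.
\]
Moreover, $R$ is $N^{-1}$-Lipschitz in each $a^i$. The increments of the Doob martingale obtained by revealing $a^1,\dots,a^N$ thus have $L^p$ norm at most $2\|a\|_{L^p}/N$. The inequalities of Burkholder and Minkowski give $\|R-\E R\|_{L^p}\le C_pN^{-1/2}\|a\|_{L^p}$.
\end{proof}

\subsection{Estimates for the fluctuation functional}
Define $y_t,q_t\in\R^d$ and $U^i_t$ by
\[
y_0=0,\qquad y_t'=\lambda q_t,\qquad q_t=m[\mu^N_t]-m_t-y_t,\qquad U^i_t=X^i_t-\bar X^i_t-y_t.
\]
Subtracting \eqref{eq:mf} from \eqref{eq:ps}, we find
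\begin{equation}\label{eq:Ui}
dU^i=-\lambda U^i\,dt+\sigma G^i\,dW^i,\qquad|G^i|\le|U^i-q|,\qquad U^i_0=0.
\end{equation}
Since $y$ has finite variation, each $U^i$ is driven by its own Brownian motion only.

\begin{lemma}\label{lem:diss}
Let $p,r\ge2$, $K\ge1$ and $2\lambda>\sigma^2\max\{p-1,(r-1)K^2\}$. Set
\[
\eta=\big(\|U-q\|_r-K\|U\|_r\big)_+.
\]
There are $b\ge0$ and $N_0$ such that $\cE=\|U\|_r^p+b\|U\|_p^p$ satisfies $\|U\|_p^p\le C\cE$ and, for $N\ge N_0$,
\[
d\cE\le(-\beta\cE+C\eta^p)\,dt+d\cM.
\]
If $p\le r$, one can take $N_0=1$.
\end{lemma}

\begin{proof}
Put $x=\|U\|_r$ and $\theta=\max_i|U^i|^r/(Nx^r)\le1$, with $\theta=0$ if $x=0$. Note that
\begin{equation}\label{eq:q}
|q|\le(K+1)x+\eta.
\end{equation}
By \eqref{eq:ito} and H\"older's inequality, the drift of $x^r$ is at most
\[
-r\lambda x^r+\tfrac12r(r-1)\sigma^2x^{r-2}(Kx+\eta)^2.
\]
As the $W^i$ are independent, the quadratic variation of $x^r$ has density at most
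\[
\frac{r^2\sigma^2}{N^2}\sum_i|U^i|^{2r-2}|U^i-q|^2\le r^2\sigma^2\theta\,x^{2r-2}(Kx+\eta)^2.
\]
Apply It\^o's formula to $(s+x^r)^{p/r}$ and let $s\downarrow0$. This gives
\begin{equation}\label{eq:xp}
dx^p\le\Big(-p\lambda x^p+\frac{p\sigma^2}2\big[r-1+(p-r)_+\theta\big]x^{p-2}(Kx+\eta)^2\Big)dt+d\cM.
\end{equation}
If $p\le r$, we take $b=0$ and conclude by Young's inequality.

Let $p>r$, and fix $\theta_0>0$ with $[r-1+(p-r)\theta_0]K^2\sigma^2<2\lambda$. When $\theta\le\theta_0$, the drift in \eqref{eq:xp} is at most $-\beta_1x^p+C\eta^p$. When $\theta>\theta_0$, it is at most $C(x^p+\eta^p)$, and the largest coordinate alone gives $\|U\|_p^p\ge N^{-1}(\theta_0N)^{p/r}x^p$. In either case,
\[
dx^p\le\big(-\beta_1x^p+C_1N^{1-p/r}\|U\|_p^p+C\eta^p\big)dt+d\cM.
\]
On the other hand, \eqref{eq:ito2} and \eqref{eq:q} give
\[
d\|U\|_p^p\le\big(-\beta_2\|U\|_p^p+C_2(x^p+\eta^p)\big)dt+d\cM.
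\]
Take $b=\beta_1/(2C_2)$, and take $N_0$ so large that $C_1N_0^{1-p/r}\le b\beta_2/2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}(i)}
We prove the two results together. In both, Lemma \ref{lem:decay} gives \eqref{eq:decay} and $z_*:=\inf_tz_t>0$. We apply Lemma \ref{lem:diss} with the following choices.
\begin{itemize}
\item \emph{Case G} (Theorem \ref{thm:A}): $r$ satisfies $2\lambda>(r-1)K_r^2\sigma^2$, and $K=K_r$.
\item \emph{Case L} (Theorem \ref{thm:B}(i)): $r=2$ and $K=1$.
\end{itemize}
Let $N\ge N_0$. In Case L we may also assume $N\ge4$, since we can take $\Omega_N=\emptyset$ for finitely many $N$. With $\gamma$ from \eqref{eq:decay} and $\beta$ from Lemma \ref{lem:diss}, set
\[
\epsilon=\min\Big\{\frac\gamma{2p},\frac\beta p\Big\},\qquad\cH_t=|y_t|^p+e^{p\epsilon t}\cE_t.
\]
Thus $|y_t|\le\cH_t^{1/p}$ and $\|U_t\|_2\le\|U_t\|_r\le e^{-\epsilon t}\cH_t^{1/p}$. In Case G let $\tau=\infty$. In Case L let $\tau=\inf\{t:\cH_t\ge\epsilon_0^p\}$, where $\epsilon_0\in(0,1]$ satisfies $8L\epsilon_0\le z_*$.

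\medskip\noindent\textbf{Step 1: Decomposition of the consensus error.}
Let $z^N=N^{-1}\sum_i\psi(X^i)$ and $w_i=\psi(X^i)/(Nz^N)$. Then
\[
q=\sum_iw_iU^i+\Delta,\qquad\Delta=\sum_iw_i(\bar X^i-m_t).
\]
Let $R_t$ be given by Lemma \ref{lem:samp} for $a^i=|\bar X^i_t-m_t|$, and put
\[
\zeta_t=R_t+\Big|\frac1N\sum_i\psi(\bar X^i_t)(\bar X^i_t-m_t)\Big|.
\]
The summands are i.i.d.\ and centered. So \eqref{eq:decay} and the Marcinkiewicz--Zygmund inequality give $\|\zeta_t\|_{L^p}\le Ce^{-\gamma t}N^{-1/2}$. We use Lemma \ref{lem:samp} with $b^i=|\psi(X^i)-\psi(\bar X^i)|/\sup\psi$, for which $\|b\|_2\le C(\|U\|_2+|y|)$. This yields
\begin{equation}\label{eq:Delta}
z^N|\Delta|\le Ce^{-\gamma t}(\|U\|_2+|y|)+C\zeta_t.
\end{equation}

\medskip\noindent\textbf{Step 2: The bound on $\eta$.}
We claim that, for $t<\tau$,
\begin{equation}\label{eq:eta}
e^{\epsilon t}\eta_t\le Ce^{-\epsilon t/2}\cH_t^{1/p}+\xi_t,\qquad\text{where }\|\xi_t\|_{L^p}\le Ce^{-\epsilon t}N^{-1/2}.
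\end{equation}
In Case G, Lemma \ref{lem:K} on $\{1,\dots,N\}$ gives $\eta\le|\Delta|$. Since $z^N\ge\inf\psi$, the claim follows from \eqref{eq:Delta}.

In Case L, let $\bar U=N^{-1}\sum_iU^i$. Since $\|U-\bar U\|_2\le\|U\|_2$, we have $\eta\le|q-\bar U|$. Consider the event
\[
\mathcal B_t=\Big\{\frac1N\sum_i\psi(\bar X^i_t)<\frac{z_*}2\Big\}.
\]
Outside $\mathcal B_t$, and for $t<\tau$, we have $z^N\ge z_*/2-2L\epsilon_0\ge z_*/4$. Hence \eqref{eq:Delta} controls $\Delta$ as before. Also,
\[
\Big|\sum_iw_iU^i-\bar U\Big|\le\frac{s}{z^N}\|U\|_2,\qquad s^2:=\frac1N\sum_i(\psi(X^i)-z^N)^2.
\]
Since $X^i-(m_t+y)=\bar X^i-m_t+U^i$, Lemma \ref{lem:samp} with $b^i=1$ gives
\[
s^2\le\frac1N\sum_i\big(\psi(X^i)-\psi(m_t+y)\big)^2\le\frac CN\sum_i(a^i+|U^i|)\le C(e^{-\gamma t}+R_t+\|U\|_2).
\]
Now $\|U\|_2\le e^{-\epsilon t}$ and $R_t^{1/2}\|U\|_2\le R_t+\|U\|_2^2$. Therefore $s\|U\|_2\le Ce^{-\epsilon t/2}\|U\|_2+CR_t$, which is of the form required in \eqref{eq:eta}.

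On $\mathcal B_t$, and for $t<\tau$, we use the crude bound
\[
\eta\le\max_ia^i+2\max_i|U^i|\le\max_ia^i+2\sqrt N.
\]
For each $i$, the event $\mathcal B_t$ is contained in $\{(N-1)^{-1}\sum_{j\ne i}\psi(\bar X^j_t)<2z_*/3\}$. The latter is independent of $a^i$, and by Hoeffding's inequality it has probability at most $e^{-cN}$ for some $c>0$. Chebyshev's inequality and \eqref{eq:decay} also give $\PP(\mathcal B_t)\le Ce^{-2\gamma t}$. Hence $\PP(\mathcal B_t)\le Ce^{-\gamma t-cN/2}$, and
\[
\E\Big[\one_{\mathcal B_t}\big(\max_ia^i+2\sqrt N\big)^p\Big]\le CNe^{-cN-p\gamma t}+CN^{p/2}e^{-\gamma t-cN/2}\le Ce^{-\gamma t}N^{-p/2}.
\]
Since $\gamma/p\ge2\epsilon$, this contribution can be included in $\xi_t$. This proves \eqref{eq:eta}.

\medskip\noindent\textbf{Step 3: Gr\"onwall's lemma.}
By \eqref{eq:q} and \eqref{eq:eta}, $|q_t|\le e^{-\epsilon t}(C\cH_t^{1/p}+\xi_t)$ for $t<\tau$. Lemma \ref{lem:diss} and $p\epsilon\le\beta$ then give, on $[0,\tau)$,
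\[
d\cH\le\big(p\lambda|y|^{p-1}|q|+C(e^{\epsilon t}\eta)^p\big)dt+d\cM\le C(e^{-\epsilon t}\cH+\xi_t^p)\,dt+d\cM.
\]
Here $\cH_0=0$ and $\int_0^\infty\E\xi_t^p\,dt\le CN^{-p/2}$. Localization and the lemmas of Gr\"onwall and Fatou yield
\[
\sup_{t\ge0}\E\cH_{t\wedge\tau}\le CN^{-p/2}.
\]
In particular, $\Omega_N:=\{\tau=\infty\}$ satisfies $\PP(\Omega_N^c)\le CN^{-p/2}$. By exchangeability we also obtain
\begin{equation}\label{eq:small}
\big\|\one_{\{t<\tau\}}(|U^i_t|+|q_t|)\big\|_{L^p}\le Ce^{-\epsilon t}N^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4: Conclusion.}
Insert \eqref{eq:small} into the integral forms of $y'=\lambda q$ and of \eqref{eq:Ui}. The Burkholder--Davis--Gundy and Minkowski inequalities give
\[
\Big\|\sup_{t<\tau}(|y_t|+|U^i_t|)\Big\|_{L^p}\le CN^{-1/2}.
\]
This proves \eqref{eq:A} and \eqref{eq:B}. In Case G, after normalizing $\inf\psi=1$, every constant has the dependence stated in Theorem \ref{thm:A}.

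The same integrals converge almost surely. Thus, on $\Omega_N$, $y_t$ has a limit $y_\infty$ and $U^i_t$ has a limit. The latter is zero because $\int_0^\infty|U^i_t|\,dt<\infty$. So $X^i_t\to X^N_\infty:=x_\infty+y_\infty$ for every $i$, with the stated bound.

It remains to prove \eqref{eq:U}. By \eqref{eq:B}, it suffices to show that $\sup_t\E\W_2^2(\bar\mu^N_t,\rho_t)\to0$. The root mean square $\W_2$ sampling error is a $2$-Lipschitz function of the sampled law, and it tends to zero pointwise on $\cP_2$. It therefore tends to zero uniformly on the compact set $\{\rho_t:t\ge0\}\cup\{\delta_{x_\infty}\}$. \qed

\section{Failure of uniform-in-time propagation of chaos}\label{sec:fail}

Throughout this section the noise is scalar and $\Lambda<\infty$.

\subsection{Proof of Theorem \ref{thm:B}(ii)}
A Dirac initial law is stationary for both \eqref{eq:ps} and \eqref{eq:mf}, so assume $V_0>0$. By \eqref{eq:V}, which is now an equality, $V_t\ge V_0e^{(\sigma^2-2\lambda)t}$. Consensus therefore forces $2\lambda>\sigma^2$, and then \eqref{eq:U} follows from part (i).

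Suppose that there is no consensus, and let $v=\liminf_{t\to\infty}V_t$. Then $v>0$. This follows from Lemma \ref{lem:decay}(b) if $2\lambda>\sigma^2$, and from the bound above otherwise. We prove \eqref{eq:fail} for a fixed $N$.

\medskip\noindent\textbf{Case 1: $v<\infty$.}
In this case $2\lambda\ge\sigma^2$. Let $V^N_t$ be the variance of $\mu^N_t$, and let $B^N_t$ be the difference between its weighted and ordinary means. Then
\begin{equation}\label{eq:VN}
dV^N=\Big[-2\lambda V^N+\sigma^2\Big(1-\frac1N\Big)\big(V^N+|B^N|^2\big)\Big]dt+d\cM.
\end{equation}
By \eqref{eq:Bbound}, there are $v_0,\beta_N>0$ such that this drift is at most $-\beta_NV^N$ whenever $V^N\le v_0$. So $e^{\beta_Nt}V^N_t$, stopped when $V^N$ reaches $v_0$, is a nonnegative supermartingale. From any configuration with $V^N\le v_0/2$, we thus have $V^N_t\to0$ with probability at least $1/2$.

Now start from any configuration with $V^N_0\le K$, where $K$ is arbitrary. For $\ell>0$, let $\mathbb Q$ be the Girsanov measure under which the processes $W^i_t+\ell t/\sigma$, $t\le1$, are Brownian motions. Under $\mathbb Q$, the particles solve \eqref{eq:ps} with $\lambda+\ell$ in place of $\lambda$. By \eqref{eq:VN} and \eqref{eq:Bbound},
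\[
\E_{\mathbb Q}V^N_1\le Ke^{-2\ell+\sigma^2\Lambda}\le v_0/4
\]
for a suitable $\ell=\ell(K)$. Hence $\mathbb Q(V^N_1\le v_0/2)\ge1/2$. Since $\E(d\mathbb Q/d\PP)^2=e^{N\ell^2/\sigma^2}$, the Cauchy--Schwarz inequality gives $\PP(V^N_1\le v_0/2)\ge\frac14e^{-N\ell^2/\sigma^2}$.

Let $E=\{V^N_t\to0\}$. By the Markov property, $\PP(E\mid\mathcal F_t)\ge\pi_{N,K}>0$ on $\{V^N_t\le K\}$. Choose $t_k\to\infty$ with $V_{t_k}\to v$. L\'evy's zero--one law shows that $V^N_{t_k}\to\infty$ almost surely outside $E$. Since $\W_2(\mu^N_t,\rho_t)\ge|(V^N_t)^{1/2}-V_t^{1/2}|$, we obtain
\[
\liminf_{k\to\infty}\W_2(\mu^N_{t_k},\rho_{t_k})\ge\sqrt v\qquad\text{almost surely}.
\]
So \eqref{eq:fail} holds with $\varepsilon=\sqrt v/2$.

\medskip\noindent\textbf{Case 2: $v=\infty$.}
We show that, for large $t$, no uniform measure $\nu$ on $N$ points satisfies $\W_2(\nu,\rho_t)\le1$. By \eqref{eq:V} and \eqref{eq:Bbound}, $V_t\le CV_{t-1}$. Such a $\nu$ would therefore be supported in the ball with center $M_t$ and radius
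\[
R=\sqrt N(\sqrt{V_t}+1)\le C\sqrt{NV_{t-1}}.
\]
The equation for $\bar X$ is affine once $m_t$ is given. Thus $\bar X_t=\Phi\bar X_{t-1}+\Psi$, where $(\Phi,\Psi)$ is independent of $\bar X_{t-1}$ and $\Phi=e^{-\lambda-\sigma^2/2+\sigma(W_t-W_{t-1})}$. Let $X'$ be a copy of $\bar X_{t-1}$ independent of everything else. Using the convexity of $s\mapsto(s-R)_+^2$, and then that of $s\mapsto(\sqrt s-R)_+^2$, we get
\[
1\ge\E(|\bar X_t-M_t|-R)_+^2\ge\E\big(\tfrac12\Phi|\bar X_{t-1}-X'|-R\big)_+^2\ge V_{t-1}\,\E\big(\Phi/\sqrt2-C\sqrt N\big)_+^2.
\]
The last expectation is positive and independent of $t$, while $V_{t-1}\to\infty$. This is a contradiction, so \eqref{eq:fail} holds with $\varepsilon=1$. \qed

\subsection{Proof of Theorem \ref{thm:C}}
A plane through the origin is invariant under the dynamics, and a radial weight extends to $\R^d$. It thus suffices to work in $\R^2=\mathbb C$. We prescribe a rotating consensus point and then find a weight that produces it. Put
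\[
b=\lambda+\sigma^2/2,\qquad k=2b/\sigma^2=1+2\lambda/\sigma^2>2.
\]
Let $\epsilon>0$ be a small absolute constant, fixed in Step 2.

\medskip\noindent\textbf{Step 1: Reduction to one complex equation.}
Let $W$ be a two-sided Brownian motion, and set
\[
m_t=e^{\mathrm i\epsilon bt},\qquad X_t=m_t-\int_{-\infty}^te^{-b(t-s)+\sigma(W_t-W_s)}m_s'\,ds.
\]
Then $dX_t=-\lambda(X_t-m_t)\,dt+\sigma(X_t-m_t)\,dW_t$, and $X_t/m_t$ is stationary. After a change of time, $X_0=1-\mathrm i\epsilon J$, where
\[
J=\int_0^\infty e^{-\mathrm i\epsilon u}E_u\,du,\qquad E_u=\exp\big(-u+\sqrt{2/k}\,\widetilde W_u\big),
\]
and $\widetilde W$ is a Brownian motion. Let $A=\int_0^\infty E_u\,du\ge|J|$. For $\theta k\ge1$,
\begin{equation}\label{eq:Eu}
\|E_u\|_{L^{\theta k}}=e^{(\theta-1)u}.
\end{equation}
Hence $X_0\in L^p$ for every $p<k$, and $\E A\le2$. If $\psi$ is radial and
\begin{equation}\label{eq:self}
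\E[J\psi(X_0)]=0,
\end{equation}
then $m[\operatorname{Law}(X_t)]=m_t$ for all $t$. In that case $X$ is the required solution of \eqref{eq:mf}.

We also note that $\PP(X_0=0)=0$. Indeed, $Y_t=\operatorname{Re}(X_t/m_t)$ is a stationary continuous semimartingale with $d\langle Y\rangle=\sigma^2(Y-1)^2dt$. By the occupation time formula, it spends zero time at $0$.

\medskip\noindent\textbf{Step 2: The direction of $J$ on a distant annulus.}
The idea is that a value $|J|\approx e^T$ is most likely produced by $E_u$ peaking near $u=T$. Fix $T\in[1/\epsilon,6/\epsilon]$ and $\ell=1/(10\epsilon)$, and define
\[
A_{\rm out}=\int_{u\ge0,\ |u-T|>\ell}E_u\,du,\qquad\mathcal G=\{A_{\rm out}\le e^T/100\}.
\]
Let $\eta=1/200$. By \eqref{eq:Eu} and Minkowski's inequality,
\[
\Big\|\int_{T+\ell}^\infty E_u\,du\Big\|_{L^{(1-\eta)k}}\le\frac{e^{-\eta(T+\ell)}}\eta,\qquad
\Big\|\int_0^{T-\ell}E_u\,du\Big\|_{L^{(1+\eta)k}}\le\frac{e^{\eta(T-\ell)}}\eta.
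\]
Since $T+\ell\le61\ell$, both $(1-\eta)(T+\eta(T+\ell))$ and $(1+\eta)(T-\eta(T-\ell))$ are at least $T+\eta\ell/2$. Markov's inequality at the level $e^T/200$ gives
\[
\PP(\mathcal G^c)\le\big(200^3e^{-T-\eta\ell/2}\big)^k.
\]
We now fix $\epsilon$, independently of $k$ and $T$, so small that
\begin{equation}\label{eq:eps}
\epsilon e^{1/\epsilon}\ge100,\qquad\PP(\mathcal G^c)\le\pi_T/100,\qquad\text{where }\pi_T:=e^{-k(T+2)}.
\end{equation}

For a lower bound we use Dufresne's identity \cite{Duf}: for $a,c>0$, the integral $\int_0^\infty e^{a\widetilde W_u-cu}du$ has the law of $2/(a^2\Gamma_{2c/a^2})$, where $\Gamma_s$ is a standard Gamma variable of shape $s$. Thus $A$ has the law of $k/\Gamma_k$. Using $\Gamma(k+1)\le k^k$, we get
\begin{equation}\label{eq:low}
\PP(e^T\le A\le2e^T)\ge e^{-k}\,\frac{(ke^{-T})^k(1-2^{-k})}{\Gamma(k+1)}\ge\pi_T.
\end{equation}

Let $\varphi_T:\mathbb C\to[0,1]$ be smooth and radial. We take it supported where $|x|/(\epsilon e^T)\in[\frac12,3]$, and equal to $1$ where $|x|/(\epsilon e^T)\in[\frac34,\frac52]$. By \eqref{eq:eps}, $\big||X_0|/\epsilon-|J|\big|\le e^T/100$. On $\mathcal G$,
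\[
|e^{\mathrm i\epsilon T}J-A|\le\epsilon\ell A+2A_{\rm out}\le A/10+e^T/50.
\]
These bounds have two consequences.
\begin{itemize}
\item On $\mathcal G\cap\{e^T\le A\le2e^T\}$ we have $\varphi_T(X_0)=1$.
\item If $\varphi_T(X_0)\ne0$, then $0.49\,e^T\le|J|\le3.01\,e^T$. If $\mathcal G$ also holds, then $|e^{\mathrm i\epsilon T}J-A|\le A/7$.
\end{itemize}
Set $a_T=\E[A\varphi_T(X_0)\one_{\mathcal G}]$ and $v_T=\E[J\varphi_T(X_0)]$. By \eqref{eq:eps} and \eqref{eq:low}, $a_T\ge0.99\,e^T\pi_T$, and
\[
|e^{\mathrm i\epsilon T}v_T-a_T|\le a_T/7+3.01\,e^T\PP(\mathcal G^c)\le a_T/5.
\]
So the argument of $v_T$ is within $\pi/12$ of $-\epsilon T$. Moreover, $|v_T|\ge e^{-C_*k}$ with $C_*=6/\epsilon+2$.

\medskip\noindent\textbf{Step 3: Choice of the weight.}
Take $T_j=(1+j\pi/2)/\epsilon$ for $j=0,1,2,3$. The angles between cyclically consecutive vectors $v_{T_j}$ lie in $[\pi/3,2\pi/3]$. Every $v\in\mathbb C$ can therefore be written as $\sum_js_jv_{T_j}$ with $0\le s_j\le2|v|e^{C_*k}$.

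Let $\psi_0(x)=1+(\Lambda-1)e^{-|x|^2/r^2}$. Since $\PP(X_0=0)=0$ and $\E|J|\le2$, we can choose $r\in(0,1]$ such that $|\E[J\psi_0(X_0)]|\le3$. Hence there are $s_j\in[0,6e^{C_*k}]$ for which
\[
\psi=\psi_0+\sum_{j=0}^3s_j\varphi_{T_j}
\]
satisfies \eqref{eq:self}.

Take $c_0=1/(2C_*+4)$. Since $k\le4\lambda/\sigma^2$, the hypothesis of the theorem gives $\log\Lambda\ge(C_*+2)k$, and so $\sum_js_j<(\Lambda-1)/2$. The $\varphi_{T_j}$ are supported in $\{|x|\ge50\}$, where $\psi_0-1\le(\Lambda-1)/2$. Thus $\psi$ attains its maximum $\Lambda$ only at $0$, and $\inf\psi=1$.

The law of $X_0$ is not a Dirac mass. Otherwise \eqref{eq:self} would force $J=0$, whereas $v_T\ne0$. So $V_t$ is a positive constant, and \eqref{eq:fail} follows from Theorem \ref{thm:B}(ii). Finally, for $\alpha>0$ and $0<h<1/(\Lambda-1)$, the function $f=-\alpha^{-1}\log(h(\psi-1))$ has the stated properties. It satisfies $e^{-\alpha f}+h=h\psi$, and $h\psi$ defines the same weighted mean as $\psi$. \qed

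\section{Global optimization}\label{sec:opt}

We prove Theorem \ref{thm:D}. After a translation and a rescaling of $\psi$, we may assume $x^*=0$, $f(0)=0$ and $0\le h\le e^{-\alpha\kappa}$. In Steps 1--4, all constants are independent of $\alpha$, $h$ and $t$.

\medskip\noindent\textbf{Step 1: A convex modification and the choice of parameters.}
Fix $\theta\in(0,1)$ with $2\lambda(1-\theta)>\chi\sigma^2(1+\theta)$. Following \cite[Section 4.4]{CLS}, let
\[
g(x)=\tfrac12x^\top Qx+\varphi(x/s)\big(f(x)-\tfrac12x^\top Qx\big),
\]
where $\varphi$ is a smooth cutoff equal to $1$ on the unit ball. By Taylor's formula, for small $s$ we have $g\in C^2$ and
\[
(1-\theta)Q\preceq\nabla^2g\preceq(1+\theta)Q\qquad\text{on }\R^d.
\]
Choose $a>0$ such that $\{g\le a\}\subset\{|x|<s\}$ and $a\le\inf_{|x|\ge s}f$. Then $f=g$ on $\{g\le a\}$, and $f\ge a$ elsewhere. Hence $\phi=e^{-\alpha g}$ and $\omega=e^{-\alpha f}$ satisfy
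\begin{equation}\label{eq:phi}
|\phi-\omega|\le e^{-\alpha a}\one_{\{g>a\}}.
\end{equation}

For $r>0$, let $[0,T^*)$ be the maximal interval on which the solution exists and $|m_t|<r$. Since $2\lambda>\sigma^2$, It\^o's formula and Young's inequality give
\[
\E|\bar X_t|^2\le e^{-\gamma t}\E|\bar X_0|^2+C_0r^2\qquad\text{on }[0,T^*),
\]
with $\gamma$ and $C_0$ depending only on $\lambda$ and $\sigma$. By Markov's inequality we can fix $r\le\delta/2$ and then $T_0$ such that $\{|x|\le2r\}\subset\{g\le a\}$ and
\begin{equation}\label{eq:far}
\PP\big(g(\bar X_t)>a/2\big)\le\vartheta:=\frac{2\lambda-\sigma^2}{8\lambda}\qquad\text{for }T_0\le t<T^*.
\end{equation}
Finally, choose $\epsilon>0$ with $3\epsilon<\min\{a,\kappa\}$ and $\{f\le3\epsilon\}\subset\{|x|\le r/2\}$. Write
\[
Y_t=\bar X_t-m_t,\qquad A_t=\E|Y_t|^2=V_t+|B_t|^2,\qquad D_t=\E[\phi(\bar X_t)|Y_t|^2].
\]

\medskip\noindent\textbf{Step 2: An almost monotone quantity.}
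In It\^o's formula for $\phi(\bar X)$ we drop the nonnegative term $\frac12\alpha^2\sigma^2\phi|S(Y)^\top\nabla g|^2$. We then use
\[
(\nabla g(\bar X)-\nabla g(m))\cdot Y\ge(1-\theta)Y^\top QY,\qquad\operatorname{tr}\big(S(Y)^\top\nabla^2g\,S(Y)\big)\le(1+\theta)\chi\,Y^\top QY.
\]
By the choice of $\theta$, there is $c_1>0$ such that
\[
\frac1\alpha\frac d{dt}\E\phi(\bar X)\ge c_1D+\lambda\nabla g(m)\cdot\E[\phi(\bar X)Y].
\]
The definition of $m$ gives $\E[\phi(\bar X)Y]=\E[(\phi-\omega)(\bar X)Y]+hB$. For $t<T^*$, on the event $\{g(\bar X)>a\}$ we have $|Y|\ge r\ge|m|$, and so $|\nabla g(m)|\le C|Y|$. By convexity and \eqref{eq:V},
\[
\lambda\nabla g(m)\cdot B\ge\lambda\nabla g(M)\cdot B=\frac d{dt}g(M).
\]
Together with \eqref{eq:phi}, this yields
\begin{equation}\label{eq:mono}
\frac d{dt}\Big[\frac1\alpha\E\phi(\bar X_t)-h\,g(M_t)\Big]\ge c_1D_t-Ce^{-\alpha a}A_t\qquad\text{on }[0,T^*).
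\end{equation}

\medskip\noindent\textbf{Step 3: Absorbing the error.}
Let $T_0\le t<T^*$. We split $|B|\le\E|Y|$ according to whether $g(\bar X)>a/2$. By \eqref{eq:far}, this gives $|B|^2\le2\vartheta A+2e^{\alpha a/2}D$. Then \eqref{eq:V} implies
\[
V'\le-(2\lambda-\sigma^2)A+2\lambda|B|^2\le-\tfrac12(2\lambda-\sigma^2)A+4\lambda e^{\alpha a/2}D.
\]
Since $V\le A\le C$ on $[0,T^*)$, it follows that
\begin{equation}\label{eq:AD}
\int_0^tA_u\,du\le C+Ce^{\alpha a/2}\int_0^tD_u\,du\qquad\text{for all }t<T^*.
\end{equation}
Integrate \eqref{eq:mono}, and use \eqref{eq:AD} and $g\ge0$. For large $\alpha$ and $t<T^*$, we obtain
\begin{equation}\label{eq:mass}
\E\phi(\bar X_t)\ge\E\phi(\bar X_0)-C\alpha(e^{-\alpha a}+h)+\frac{\alpha c_1}2\int_0^tD_u\,du.
\end{equation}

\medskip\noindent\textbf{Step 4: Closing the bootstrap.}
We have $\E\phi(\bar X_0)\ge e^{-\alpha\epsilon}\rho_0(\{g\le\epsilon\})$, and $\rho_0(\{g\le\epsilon\})>0$ because $0\in\operatorname{supp}\rho_0$. By \eqref{eq:phi} and \eqref{eq:mass}, for large $\alpha$,
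\begin{equation}\label{eq:z}
z_t\ge\E\omega(\bar X_t)\ge e^{-2\alpha\epsilon}\qquad\text{for }t=0\text{ and for }0<t<T^*.
\end{equation}
Splitting the weighted mean according to whether $f\le3\epsilon$, we get at these times
\[
|m_t|\le\frac r2+(e^{-3\alpha\epsilon}+h)\,e^{2\alpha\epsilon}\,\E|\bar X_t|\le\frac{3r}4,
\]
again for large $\alpha$. Thus $T^*>0$, and the continuation criterion of Section \ref{ssec:wp} gives $T^*=\infty$.

\medskip\noindent\textbf{Step 5: Conclusion.}
Fix $\alpha$ and $h$ as above. Since $\phi\le1$, \eqref{eq:mass} gives $\int_0^\infty D_t\,dt<\infty$. By \eqref{eq:AD}, also $\int_0^\infty A_t\,dt<\infty$, and hence $\liminf_{t\to\infty}V_t=0$. In view of \eqref{eq:z}, Lemma \ref{lem:decay}(b) applies. The solution therefore reaches consensus at $x_\infty=\lim_{t\to\infty}m_t$, and $|x_\infty|\le r\le\delta/2$. The remaining assertions follow from Theorem \ref{thm:B}(i) with $p=2$ and Markov's inequality. \qed

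\begin{thebibliography}{99}

\bibitem{BEZ} E. Bayraktar, I. Ekren and H. Zhou, \emph{Uniform-in-time weak propagation of chaos for consensus-based optimization}, arXiv:2502.00582.

\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, C. Totzeck and O. Tse, \emph{An analytical framework for consensus-based global optimization method}, Math. Models Methods Appl. Sci. 28 (2018), 1037--1066.

\bibitem{CJLZ} J. A. Carrillo, S. Jin, L. Li and Y. Zhu, \emph{A consensus-based global optimization method for high dimensional machine learning problems}, ESAIM Control Optim. Calc. Var. 27 (2021), S5.

\bibitem{CLS} Y.-P. Choi, S. Lee and S. Song, \emph{A modified Consensus-Based Optimization model: consensus formation and uniform-in-time propagation of chaos}, arXiv:2511.19116.

\bibitem{Duf} D. Dufresne, \emph{The distribution of a perpetuity, with applications to risk theory and pension funding}, Scand. Actuar. J. (1990), 39--79.

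\bibitem{FHKM} M. Fornasier, H. Huang, J. Klemenc and G. Malaspina, \emph{From Consensus-Based Optimization to Evolution Strategies: proof of global convergence}, arXiv:2602.11677.

\bibitem{FKR} M. Fornasier, T. Klock and K. Riedl, \emph{Consensus-based optimization methods converge globally}, SIAM J. Optim. 34 (2024), 2973--3004.

\bibitem{FG} N. Fournier and A. Guillin, \emph{On the rate of convergence in Wasserstein distance of the empirical measure}, Probab. Theory Related Fields 162 (2015), 707--738.

\bibitem{GHKV} N. Gerber, F. Hoffmann, D. Kim and U. Vaes, \emph{Uniform-in-time propagation of chaos for Consensus-Based Optimization}, arXiv:2505.08669.

\bibitem{GHV} N. J. Gerber, F. Hoffmann and U. Vaes, \emph{Mean-field limits for Consensus-Based Optimization and Sampling}, ESAIM Control Optim. Calc. Var. 31 (2025), article 74.

\bibitem{HHK} S.-Y. Ha, F. Hoffmann and D. Kim, \emph{Uniform-in-time propagation of chaos for Kinetic Consensus-Based Optimization}, arXiv:2605.20697.

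\bibitem{HK} H. Huang and H. Kouhkouh, \emph{Uniform-in-time mean-field limit estimate for the Consensus-Based Optimization}, arXiv:2411.03986.

\bibitem{PTTM} R. Pinnau, C. Totzeck, O. Tse and S. Martin, \emph{A consensus-based model for global optimization and its mean-field limit}, Math. Models Methods Appl. Sci. 27 (2017), 183--204.

\bibitem{Sch} M. Scheutzow, \emph{Noise can create periodic behavior and stabilize nonlinear diffusions}, Stochastic Process. Appl. 20 (1985), 323--331.

\bibitem{Szn} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
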